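\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\pq}{\preccurlyeq}
\newcommand{\pure}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Equidecomposability of polygons\\ without the Archimedean axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two polygons of equal area can be cut into the same finite set of pieces, but Hilbert showed that this depends on the Archimedean axiom. We determine which polygons are equidecomposable in an arbitrary Hilbert plane, with no assumption about parallels, continuity or the intersection of circles. Our tool is an invariant which we call the \emph{yield}: it records the areas that can be cut out of a polygon using finitely many triangles of a given order of magnitude. Two polygons are equidecomposable exactly when their yields agree, and finitely many orders of magnitude suffice for the test. It follows that convex polygons are classified by their area and the order of magnitude of their diameter, that halves of equidecomposable figures are equidecomposable, and that a form of Zylev's cancellation theorem holds in every Hilbert plane.
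\end{abstract}

\section{Introduction}

This paper answers the following question: in a plane which need not satisfy the Archimedean axiom, when can one polygon be cut into finitely many pieces and reassembled to form another? Such polygons are called \emph{equidecomposable}. In the real plane the answer is the theorem of Wallace, Bolyai and Gerwien \cite{gerwien}, that equality of area is necessary and sufficient. In his \emph{Foundations of Geometry}, Hilbert showed that this fails once infinite lengths are allowed \cite[Chapter IV]{hilbert}. If $\omega$ exceeds every integer, then the unit square has the same area as a rectangle with sides $\omega$ and $1/\omega$, but finitely many pieces of the square can never cover a segment of length~$\omega$.

Hilbert's response was to weaken the relation. He said that two polygons have \emph{equal content} if they become equidecomposable after equidecomposable polygons are added to both, and proved that this is equivalent to equality of area. Dehn \cite{dehn} and Finzel \cite{finzel} carried the theory of content over to non-Euclidean planes, and Hartshorne \cite{hartshorne} gives a modern account. Work on polytopes over arbitrary ordered fields \cite{jt,mcmullen,sah} likewise studies a group of formal differences, which detects only content. The passage from content back to equidecomposability is Zylev's cancellation theorem \cite{zylev}, and this needs the Archimedean axiom. Recent work on planar dissections \cite{kkt,kl} varies the permitted motions or directions in the real plane. We have found no classification for the original relation in the non-Archimedean case, even for the Cartesian plane over an ordered field.

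One might guess that Hilbert's obstruction is the only one, so that two figures of equal area are equidecomposable as soon as each can be covered by finitely many pieces congruent to parts of the other. This is false. Writing $a\times b$ for a rectangle and $+$ for disjoint union, consider
\begin{equation}\label{example}
P=\Big(\omega\times\frac1\omega\Big)+(1\times1),
\qquad
Q=\Big(\omega\times\frac{3}{2\omega}\Big)+\Big(1\times\frac12\Big).
\end{equation}
Both have area $2$, and each can be cut out of two copies of the other. Now suppose that we may only remove finitely many pieces of finite diameter. From the long rectangles we get only an infinitesimal amount of area. So we can obtain area $1$ from $P$, but only about $\frac12$ from $Q$, and the figures are not equidecomposable.

The same test can be made at any length $m$. We call the set of areas that can be removed from $P$ by finitely many triangles, each with sides at most a finite multiple of $m$, the \emph{yield} of $P$ at $m$. Our main result, Theorem~\ref{main}, is that there are no other obstructions: two figures are equidecomposable if and only if they have the same yield at every length. The statement and its proof are the same whether the angle sum of a triangle is less than, equal to or greater than two right angles.

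The proof has two parts. We first show that area is a complete invariant for figures built from triangles of a single order of magnitude. We then show that any area which a long triangle can yield at a shorter length can be split off in a standard form. This lets us match two figures one order of magnitude at a time, beginning with the shortest. The later sections compute the yields and deduce laws of division and cancellation.

\section{Figures, scales and areas}

\subsection*{Hilbert planes}

A \emph{Hilbert plane} is a model of Hilbert's plane axioms of incidence, betweenness and congruence. We freely use the elementary geometry which follows from them \cite[Chapter 2 and \S17]{hartshorne}. This includes midpoints, perpendiculars, rigid motions, the exterior angle theorem, the triangle inequality, and the fact that the larger angle of a triangle is opposite the longer side. In particular, two distinct perpendiculars to a line never meet. The distance between two points of a triangle is at most its longest side, which we call its \emph{diameter}.

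We also need one fact about quadrilaterals \cite[\S34]{hartshorne}. If a convex quadrilateral has right angles at both ends of its base, and its other two angles are unequal, then the longer of the two upright sides is the one which ends at the smaller angle.

Lengths are the positive elements of an ordered abelian group. For nonnegative elements of any ordered abelian group, we write $a\pq b$ if $a\le nb$ for some natural number $n$, and $a\approx b$ if $a\pq b$ and $b\pq a$. We write $a\prec b$ if $b\pq a$ fails. A triangle has \emph{scale $\ell$} if its diameter $d$ satisfies $d\approx\ell$. The Archimedean axiom says that there is only one scale.

\subsection*{Figures}

A \emph{figure} is a finite, possibly empty, formal sum of triangles. A polygon is regarded as a figure by triangulating it. Figures $P$ and $Q$ are \emph{equidecomposable}, written $P\sim Q$, if their triangles can be subdivided into smaller triangles which can be matched in congruent pairs. We write $P\le Q$ if $Q\sim P+R$ for some figure $R$.

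Two subdivisions of a triangle have a common subdivision. As is well known \cite[\S22]{hartshorne}, this makes $\sim$ an equivalence relation. It also gives the \emph{refinement property}: if $R\le P_1+\dots+P_n$, then $R\sim R_1+\dots+R_n$ for some figures $R_i\le P_i$.

We call a figure \emph{$m$-small} if it is equidecomposable with a sum of triangles of diameter $\pq m$. By taking common subdivisions, we see that such a figure can itself be subdivided into triangles of diameter $\pq m$, and that any $R\le P$ is $m$-small when $P$ is.

\subsection*{Area}

An \emph{area function} assigns to each triangle a strictly positive element of an ordered abelian group, in a way which is invariant under congruence and additive under subdivision. Every Hilbert plane has one. If the angle sum of a triangle is not two right angles, we can take the angular defect or excess \cite[\S36]{hartshorne}. Otherwise the plane embeds in a Cartesian plane over an ordered field \cite{pejas}, \cite[\S43]{hartshorne}, and we can take the usual area.

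We fix any area function $\alpha$, and extend it additively to figures. Let $\Gamma$ be the group generated by its values. Since $\Gamma$ is totally ordered it has the \emph{splitting property}: if $t_i\ge0$ and $0\le t\le t_1+\dots+t_n$, then $t=\beta_1+\dots+\beta_n$ for some $\beta_i\in\Gamma$ with $0\le\beta_i\le t_i$.

\subsection*{Constructions which preserve area}

The constructions in this subsection are classical. They descend from Euclid's propositions on parallelograms, and versions of them underlie the non-Euclidean theory of content \cite{dehn,finzel}, \cite[\S36]{hartshorne}. We give proofs because we must know when they produce equidecomposable triangles, and because we cannot intersect lines with circles.

For a triangle $ABC$ with chosen base $AB$, let $D$ and $E$ be the midpoints of $AC$ and $BC$. We call the segment $DE$ the \emph{midsegment}, and the line through it the \emph{midline}. If the angle at $C$ is not acute, then $DE$ is the longest side of $DEC$, and so
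\begin{equation}\label{midsegment}
DE>\tfrac12\max(AC,BC)>\tfrac14 AB.
\end{equation}

\begin{lemma}[Sliding]\label{slide}
The midline $g$ of $ABC$ is perpendicular to the perpendicular bisector of $AB$. Let $D'$ be any point of $g$, and let $C'$ be the point for which $D'$ is the midpoint of $AC'$. Then $\alpha(ABC')=\alpha(ABC)$. If $DD'\pq DE$, then $ABC'\sim ABC$.
\end{lemma}

\begin{proof}
Write $h_X$ for the half-turn about a point $X$, and put $\tau=h_E\circ h_D$. This is the translation along $g$ through the distance $2DE$, in the direction from $D$ to $E$, and $\tau(A)=B$. So $A$ and $B$ lie on the same side of $g$ and at the same distance from it. Reflection in the perpendicular bisector of their feet on $g$ therefore exchanges them, which proves the first claim. In particular, $g$ does not meet the line $AB$.

Order $g$ in the direction of $\tau$. The quadrilateral $ABED$ is convex, and the two lines do not meet, so $ABYX$ is convex whenever $X$ precedes $Y$ on $g$. Write $\Pi(X)$ for the quadrilateral with vertices $A,B,\tau X,X$.

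Suppose that $X$ precedes $Y$. The quadrilateral with vertices $A,B,\tau Y,X$ is the union of $\Pi(Y)$ and the triangle $AXY$. It is also the union of $\Pi(X)$ and the triangle $\tau(AXY)$. Hence $\Pi(X)$ and $\Pi(Y)$ have equal area. If $Y$ lies on the segment from $X$ to $\tau X$, then removing $AXY$ from $\Pi(X)$ leaves the same polygon as removing $\tau(AXY)$ from $\Pi(Y)$, so $\Pi(X)\sim\Pi(Y)$. Repeating this finitely often, we obtain $\Pi(X)\sim\Pi(Y)$ whenever $XY\pq DE$.

The motion $\tau\circ h_{D'}$ preserves $g$, reverses its direction and exchanges its sides, so it is the half-turn about some point $E'$ of $g$. It takes $C'$ to $B$, so $E'$ is the midpoint of $BC'$. It carries the triangle $D'E'C'$ to the triangle with vertices $\tau D',E',B$, and so $ABC'\sim\Pi(D')$. In the same way $ABC\sim\Pi(D)$, and the remaining claims follow.
\end{proof}

\begin{lemma}[Common base]\label{base}
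Let $ABC$ and $ABC'$ lie on the same side of $AB$, with $\alpha(ABC)\le\alpha(ABC')$. Then there is a point $X\ne A$ of the segment $AC'$ with $\alpha(ABX)=\alpha(ABC)$. If the midsegment $DE$ of $ABC$ satisfies $AC\pq DE$ and $AC'\pq DE$, then $ABX\sim ABC$.
\end{lemma}

\begin{proof}
The midlines $g$ and $g'$ of the two triangles lie on the same side of the line $AB$, and all three lines have a common perpendicular. So either $g=g'$, or one of the midlines separates the other from $AB$.

Suppose that $g=g'$, or that $g$ separates $g'$ from $AB$. Then the segment from $A$ to the midpoint of $AC'$ meets $g$ at some point $D'$. The point $X=h_{D'}(A)$ lies on the segment $AC'$, and $\alpha(ABX)=\alpha(ABC)$ by Lemma~\ref{slide}. Since $DD'\le AC+AC'$, that lemma also gives the last claim.

If $g\ne g'$ in this argument, then $X\ne C'$ and so $\alpha(ABC)<\alpha(ABC')$. By symmetry, the remaining case would give $\alpha(ABC')<\alpha(ABC)$, which is excluded.
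\end{proof}

\noindent
By positivity of area, $X=C'$ exactly when the two areas are equal. We next change the base.

\begin{lemma}[Lengthening]\label{lengthen}
Let $ABC$ be a triangle, and let $B$ lie strictly between $A$ and $B_1$. Then there is a point $C_1$ strictly between $A$ and $C$ with $\alpha(AB_1C_1)=\alpha(ABC)$. Suppose also that the angle at $C$ is not acute, that $AC\le BC$, and that $AB_1\pq AB$. Then $AB_1C_1\sim ABC$, and $AB_1C_1$ is obtuse at $C_1$.
\end{lemma}

\begin{proof}
The triangles $CB_1B$ and $CB_1A$ lie on the same side of $CB_1$, and the first has strictly smaller area. By Lemma~\ref{base} there is a point $C_1$ strictly between $C$ and $A$ with $\alpha(CB_1C_1)=\alpha(CB_1B)$. Subtracting from $\alpha(AB_1C)$ gives the first claim.

We have decompositions
\[
ABC\sim ABC_1+C_1BC,\qquad AB_1C_1\sim ABC_1+C_1BB_1 .
\]
So $C_1BC$ and $C_1BB_1$ have equal area, and they lie on the same side of their common base $C_1B$. Under the extra hypotheses, \eqref{midsegment} shows that the midsegment of $C_1BC$ is longer than $\frac12BC$, which exceeds $\frac14AB$. All the points involved lie in the triangle $AB_1C$, whose diameter is $\pq AB$. Lemma~\ref{base} now gives $C_1BC\sim C_1BB_1$, and so $ABC\sim AB_1C_1$. Finally $\angle AC_1B_1>\angle AC_1B>\angle ACB$, where the second inequality is the exterior angle theorem.
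\end{proof}

The following lemma takes the place of an intermediate value theorem.

\begin{lemma}[Cutting]\label{cut}
Let $ABC$ be a triangle, and let $\beta\in\Gamma$ satisfy $0<\beta\le\alpha(ABC)$. Then there is a point $X$ of the segment $AC$ with $\alpha(ABX)=\beta$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is the area of a triangle. By Lemma~\ref{lengthen} we may assume that this triangle has a side longer than $AB$. Place it with this side as $AB_1$, where $B$ is between $A$ and $B_1$, and with its third vertex on the same side of $AB$ as $C$.

Lemma~\ref{lengthen} gives $C_1$ strictly between $A$ and $C$ with $\alpha(AB_1C_1)=\alpha(ABC)$. Lemma~\ref{base} then gives $C_2$ on $AC_1$ with $\alpha(AB_1C_2)=\beta$. The triangles $C_2BB_1$ and $C_2BC$ lie on the same side of $C_2B$, and
\[
\alpha(C_2BB_1)=\beta-\alpha(ABC_2)\le\alpha(C_2BC).
\]
By Lemma~\ref{base} there is a point $X$ on $C_2C$ with $\alpha(C_2BX)=\beta-\alpha(ABC_2)$, and then $\alpha(ABX)=\beta$.

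It follows that a positive difference of two areas of triangles is again the area of a triangle, namely $XBC$. Any element of $\Gamma$ is a signed sum of areas of triangles, and we can now shorten such a sum whenever it has terms of both signs. So every positive $\beta\in\Gamma$ is a sum of areas of triangles. We cut these off one after another by segments through $B$.
\end{proof}

\section{Classifying the figures}

We can now define our invariant.

\begin{defn}
The \emph{yield} of a figure $P$ at a length $m$ is the set
\[
Y_m(P)=\{\alpha(R)\mid R\le P,\ R\text{ is $m$-small}\}\subseteq\Gamma .
\]
\end{defn}

\noindent
It depends only on the scale of $m$ and on the equidecomposability class of $P$. If $P$ is itself $m$-small, then $\alpha(P)$ is the largest element of $Y_m(P)$.

\begin{theorem}\label{main}
Let $P$ and $Q$ be figures in a Hilbert plane, each written as a sum of triangles. The following are equivalent:
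\begin{enumerate}
\item $P$ and $Q$ are equidecomposable;
\item $Y_m(P)=Y_m(Q)$ for every length $m$;
\item $Y_m(P)=Y_m(Q)$ whenever $m$ is the diameter of one of the given triangles.
\end{enumerate}
\end{theorem}

\noindent
The implications $1\Rightarrow2\Rightarrow3$ are immediate. The rest of this section proves $3\Rightarrow1$.

\subsection*{Figures of a single scale}

A figure is \emph{pure of scale $\ell$} if it is equidecomposable with a sum of triangles which all have scale $\ell$. The empty figure is pure of every scale.

\begin{lemma}[One scale]\label{onescale}
Pure figures of the same scale and the same area are equidecomposable.
\end{lemma}

\begin{proof}
Call a triangle \emph{blunt} if it has a right or obtuse angle. The altitude onto the shortest side of an acute triangle cuts it into two right triangles. Their hypotenuses are the other two sides, and each of these is more than half the diameter. So we may assume that our figures $P$ and $Q$ are sums of blunt triangles of scale $\ell$. We use induction on the total number of triangles. If either figure is empty then both are, since their areas agree.

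Otherwise choose triangles $T$ in $P$ and $T'$ in $Q$. By symmetry we may assume that $\alpha(T)\le\alpha(T')$. Lemma~\ref{lengthen} lets us extend their longest sides to a common length of scale $\ell$. We thus have $T\sim ABC$ and $T'\sim ABC'$, where the new triangles lie on the same side of $AB$ and are obtuse at $C$ and $C'$. Name the ends of the base so that $AC'\le BC'$.

By \eqref{midsegment} and Lemma~\ref{base}, there is a point $X$ on $AC'$ with $ABX\sim T$. Hence $T'\sim T+T''$, where $T''$ is empty if $X=C'$, and is the triangle $XBC'$ otherwise. This triangle is obtuse at $C'$, and it has scale $\ell$ because $BC'>\frac12AB$. Delete $T$ from $P$, and replace $T'$ by $T''$ in $Q$. The resulting figures have equal area and fewer triangles in total, so they are equidecomposable. Adding $T$ to both gives $P\sim Q$.
\end{proof}

We write $\pure{\ell}{x}$ for a pure figure of scale $\ell$ and area $x$, when one exists. By the lemma this is well defined up to equidecomposability, and
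\begin{equation}\label{additive}
\pure\ell x+\pure\ell y\sim\pure\ell{x+y}.
\end{equation}
Convenient representatives are provided by right triangles. Let $\Delta(a,b)$ be the right triangle with legs $a$ and $b$. It has scale $a$ when $b\le a$.

\begin{lemma}[Right triangles]\label{right}
\leavevmode
\begin{enumerate}
\item A triangle of diameter at most $a$ has area at most $2\alpha(\Delta(a,a))$.
\item If $t\in\Gamma$ and $0\le t\pq\alpha(\Delta(a,b))$, then $t$ is the area of a sum of triangles $\Delta(a,b')$ with $b'\le b$.
\item If $\pure\ell x$ exists, then so does $\pure\ell y$ for every $y\in\Gamma$ with $0\le y\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, the altitude onto the longest side gives two right triangles with legs at most $a$, and each of these fits inside $\Delta(a,a)$. For 2, split $t$ into terms which are at most $\alpha(\Delta(a,b))$, and apply Lemma~\ref{cut} to each nonzero term. For 3, part 1 gives $y\le x\pq\alpha(\Delta(a,a))$ for some $a\approx\ell$, and part 2 applies.
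\end{proof}

\subsection*{Moving area between scales}

The small pieces removed from a long triangle may be scattered along it, and what they leave behind need not be pure. We show that the same area can always be removed more tidily. The first step is to gather the pieces at the wide end.

Let $ABC$ have a right angle at $C$. For a point $X$ strictly between $C$ and $A$, the perpendicular to $CA$ at $X$ cannot meet $CB$, so it meets $AB$ at a point $X'$. We call the quadrilateral $CXX'B$ the \emph{head} of length $CX$.

\begin{lemma}[Gathering]\label{gather}
Suppose that $CB\pq m\prec CA$. Then every $m$-small figure $R\le ABC$ has area at most that of some head of length $\pq m$.
\end{lemma}

\begin{proof}
The height $XX'$ decreases as $X$ moves towards $A$. Indeed, if $X_1$ is nearer to $A$ than $X_2$ is, then the quadrilateral $X_1X_2X_2'X_1'$ has an obtuse angle at $X_1'$ and an acute angle at $X_2'$, so $X_1X_1'<X_2X_2'$. The same argument shows that every height is at most $CB$.

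We may take $R$ to be a union of nonoverlapping triangles inside $ABC$, each of diameter $\pq m$. The vertices of one of these are within distance $CB$ of their feet on $CA$, so the feet are at mutual distances $\pq m$. The triangle therefore lies in a strip bounded by two perpendiculars to $CA$, whose width along $CA$ is $\pq m$. Merging strips which overlap, we cover $R$ by finitely many nonoverlapping strips of total width $u\pq m$.

Translate these strips along $CA$ towards $C$, keeping their order, until they are adjacent and the first begins at $C$. Since heights increase towards $C$, the part of $ABC$ in each strip is carried into $ABC$. The images do not overlap, and they lie in the head of length $u$.
\end{proof}

\begin{lemma}[Transfer]\label{transfer}
Let $m\prec\ell$, and let $R\le\pure\ell x$ be $m$-small. For every $\beta\in\Gamma$ with $0\le\beta\le\alpha(R)$, the figures $\pure m\beta$ and $\pure\ell{x-\beta}$ exist, and
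\[
\pure\ell x\sim\pure m\beta+\pure\ell{x-\beta}.
\]
\end{lemma}

\begin{proof}
Call a pure figure of scale $\ell$ \emph{good} if the statement holds for it, for all $R$ and $\beta$. A sum of good figures is good: distribute $R$ among the summands by refinement, distribute $\beta$ by splitting, and recombine using \eqref{additive}.

We will use the following construction. Let $UVW$ be a triangle and $Z$ a point of $VW$, with $UV\pq m$, $VZ\approx m$ and $VW\approx\ell$. Let $\gamma\in\Gamma$ satisfy $0<\gamma\le\alpha(UVZ)$. By Lemma~\ref{cut} there is a point $K$ on $VU$ with $\alpha(KVZ)=\gamma$. Then $UVW$ is the union of $KVZ$, $KZW$ and $UKW$, with the last omitted if $K=U$. The first has scale $m$, and the others have scale $\ell$. So
\begin{equation}\label{shed}
UVW\sim\pure m\gamma+\pure\ell{\alpha(UVW)-\gamma}.
\end{equation}

\emph{Thin right triangles are good.} Let $ABC$ have a right angle at $C$, with $CA\approx\ell$ and $CB\pq m$. We may assume that $\beta>0$. By Lemma~\ref{gather} we have $\beta\le\alpha(CXX'B)$ for some head. Enlarging it, we may assume that $CX\approx m$ and $CX\ge4\,CB$. The triangle inequality gives
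\[
CX-2\,CB\le BX'\le CX+2\,CB,
\]
so $BX'\approx m$. If $\beta\le\alpha(BCX)$, apply \eqref{shed} with $(U,V,W,Z)=(B,C,A,X)$ and $\gamma=\beta$. Otherwise remove $BCX$, which has scale $m$. Then apply \eqref{shed} to the remaining triangle, with $(U,V,W,Z)=(X,B,A,X')$ and $\gamma=\beta-\alpha(BCX)$. This is permitted because the head is the union of $BCX$ and $XBX'$.

\emph{The general case.} Subdivide $R$ into triangles of diameter $\pq m$, and choose $b\approx m$ at least as large as all of these diameters. Put $\sigma=\alpha(\Delta(\ell,b))$. If $x\pq\sigma$, then Lemmas~\ref{onescale} and~\ref{right} show that $\pure\ell x$ is equidecomposable with a sum of triangles $\Delta(\ell,b')$ with $b'\le b$. These are good, and we are done.

Suppose instead that $\sigma\prec x$. By Lemma~\ref{right} there is a natural number $N$ with $\beta\le N\alpha(\Delta(b,b))$. Since $N\sigma<x$, we have
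\[
\pure\ell x\sim N\Delta(\ell,b)+\pure\ell{x-N\sigma}.
\]
The first summand is good, and it contains the $m$-small figure $N\Delta(b,b)$. So it is equidecomposable with $\pure m\beta+\pure\ell{N\sigma-\beta}$, and \eqref{additive} completes the proof.
\end{proof}

\subsection*{Matching two figures}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume condition 3. There is nothing to prove if both figures are empty. Otherwise let $\ell_1\succ\ell_2\succ\dots\succ\ell_k$ represent the scales of the given triangles. Grouping the triangles by scale, we have
\[
P\sim\sum_{i=1}^k\pure{\ell_i}{x_i},\qquad Q\sim\sum_{i=1}^k\pure{\ell_i}{y_i},
\]
where some of the $x_i$ and $y_i$ may be zero. Both figures are $\ell_1$-small, so equality of their yields at $\ell_1$ gives $\alpha(P)=\alpha(Q)$.

We now alter these expressions for $j=k,k-1,\dots,2$ in turn, so as to make $x_j=y_j$. Suppose that $x_i=y_i$ for all $i>j$. By symmetry we may assume that $x_j\le y_j$. The figure $\sum_{i\ge j}\pure{\ell_i}{y_i}$ is $\ell_j$-small, so its area lies in $Y_{\ell_j}(Q)=Y_{\ell_j}(P)$. Hence there is an $\ell_j$-small figure $R\le P$ of area $\sum_{i\ge j}y_i$. By refinement, $R\sim\sum_iR_i$ for some $\ell_j$-small figures $R_i\le\pure{\ell_i}{x_i}$. Using $\alpha(R_i)\le x_i$ for $i\ge j$, we obtain
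\[
0\le y_j-x_j\le\sum_{i<j}\alpha(R_i).
\]
Split $y_j-x_j$ as $\sum_{i<j}\beta_i$, with $0\le\beta_i\le\alpha(R_i)$. For each $i<j$, Lemma~\ref{transfer} gives
\[
\pure{\ell_i}{x_i}\sim\pure{\ell_j}{\beta_i}+\pure{\ell_i}{x_i-\beta_i}.
\]
Substituting and using \eqref{additive}, we get a new expression for $P$ in which $x_j$ has become $y_j$. The terms with $i>j$ are unchanged.

At the end $x_i=y_i$ for all $i\ge2$, and equality of total area gives $x_1=y_1$. So $P\sim Q$ by Lemma~\ref{onescale}.
\end{proof}

\section{Computing the yields}

To apply the theorem we need to know what the yields are. Call a set of nonnegative elements of $\Gamma$ an \emph{initial segment} if it contains every nonnegative element of $\Gamma$ below any of its members.

\begin{lemma}\label{initial}
Every yield is an initial segment, and
\[
Y_m(P+Q)=\{s+t\mid s\in Y_m(P),\ t\in Y_m(Q)\}.
\]
\end{lemma}

\begin{proof}
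The formula follows from refinement. By splitting, a sum of initial segments is an initial segment, so it remains to consider one triangle. If it is $m$-small we use Lemma~\ref{cut}, and otherwise we use Lemma~\ref{transfer}.
\end{proof}

It is therefore enough to know the yield of a single triangle $T$, of scale $\ell$ say. There are three cases.
\begin{itemize}
\item If $\ell\pq m$, the yield is the interval from $0$ to $\alpha(T)$.
\item Suppose that $m\prec\ell$, and that $\alpha(T)\pq\alpha(\Delta(\ell,b))$ for some $b\approx m$. Then $T$ is equidecomposable with a sum of triangles $\Delta(\ell,b')$ with $b'\pq m$. By Lemma~\ref{gather}, the yield of each of these is the initial segment generated by the areas of its heads of length $\pq m$.
\item Otherwise $N\Delta(b,b)\le N\Delta(\ell,b)\le T$ for every $N$ and every $b\approx m$. By Lemma~\ref{right}, the yield consists of all $t\ge0$ such that $t\pq\alpha(\Delta(b,b))$ for some $b\approx m$.
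\end{itemize}

\subsection*{Convex polygons}

For convex polygons the criterion is especially simple: Hilbert's obstruction is the only one.

\begin{theorem}\label{convex}
In any Hilbert plane, two convex polygons are equidecomposable if and only if they have the same area and their diameters $d$ and $d'$ satisfy $d\approx d'$.
\end{theorem}

\begin{proof}
If the polygons are equidecomposable, then the second is $d$-small. A segment of length $d'$ inside it is then covered by finitely many segments of length $\pq d$, so $d'\pq d$. The reverse comparison follows by symmetry.

For the converse, by Lemma~\ref{onescale} it suffices to show that a convex polygon of diameter $d$ is pure of scale $d$. Suppose it has $N$ vertices. By repeated bisection, divide a segment of length $d$ in the polygon into more than $N$ equal parts. Distinct division points are at distance $\approx d$, so each vertex is at distance $\prec d$ from at most one of them. Hence some division point is at distance $\approx d$ from every vertex. Joining it to the vertices cuts the polygon into triangles of scale $d$.
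\end{proof}

\subsection*{Cartesian planes}

When the parallel axiom holds, our plane is the Cartesian plane over a Pythagorean ordered field $F$ \cite[\S21]{hartshorne}. We take the usual area, so that $\Gamma=F$. Every triangle is equidecomposable with a rectangle on its longest side, so every figure can be written as
\[
P\sim\sum_i a_i\times b_i,\qquad a_i\ge b_i>0 .
\]
For a length $m$ we define two elements of $F$:
\[
s_m(P)=\sum_{a_i\pq m}a_ib_i,\qquad e_m(P)=\max_{a_i\succ m}\ m\min(m,b_i).
\]
An empty sum or maximum is taken to be $0$. These quantities depend on the chosen expression for $P$, but the criterion below does not.

\begin{theorem}\label{cartesian}
Two figures $P$ and $Q$ in a Cartesian plane are equidecomposable if and only if
\[
e_m(P)\approx e_m(Q)\qquad\text{and}\qquad|s_m(P)-s_m(Q)|\pq e_m(P)
\]
whenever $m$ is the longer side of one of their rectangles.
\end{theorem}

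\begin{proof}
Let $a\ge b$ and $a\succ m$. A triangle of diameter $d$ inside $a\times b$ has area at most $d\min(d,b)$. On the other hand, $a\times b$ contains any finite number of nonoverlapping copies of $m\times\min(m,b)$. So its yield at $m$ consists of those $t\ge0$ with $t\pq m\min(m,b)$. By Lemma~\ref{initial},
\[
Y_m(P)=\{t\in F\mid 0\le t\le s_m(P)+n\,e_m(P)\text{ for some }n\in\mathbb N\}.
\]
This set is closed under adding an element $u\ge0$ exactly when $u\pq e_m(P)$. It follows that $Y_m(P)=Y_m(Q)$ is equivalent to the two stated conditions. Now cut each rectangle along a diagonal and apply Theorem~\ref{main}.
\end{proof}

For the figures \eqref{example} and $m=1$, we have $s_1(P)-s_1(Q)=\frac12$ and $e_1(P)=1/\omega$, as expected. More generally, consider the rectangles $\omega^i\times\omega^{-i}$ for $i=0,1,2,\dots$, which all have area $1$. For a finite sum containing $c_i$ copies of the $i$th rectangle, taking $m=\omega^j$ gives $s_m=c_0+\dots+c_j$ and $e_m\pq1/\omega$. So the equidecomposability class of the sum determines every $c_i$. In any non-Archimedean Cartesian plane, these rectangles thus generate a free commutative monoid of infinite rank.

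\section{Division and cancellation}

Equidecomposability classes form a commutative monoid under $+$. Theorem~\ref{main} and Lemma~\ref{initial} embed it in a product of totally ordered monoids, with one factor for each scale. This has consequences which do not mention yields.

\begin{corollary}[Division]\label{division}
In any Hilbert plane, if $nP\sim nQ$ for some $n\ge1$, then $P\sim Q$.
\end{corollary}

\begin{proof}
Let $t\in Y_m(P)$. Then $nt\in Y_m(nP)=Y_m(nQ)$, so $nt=t_1+\dots+t_n$ with each $t_i\in Y_m(Q)$. Some $t_i$ is at least $t$, and so $t\in Y_m(Q)$. By symmetry the yields agree, and Theorem~\ref{main} applies.
\end{proof}

A standard argument about commutative monoids now gives a replacement for Zylev's theorem.

\begin{corollary}[Cancellation]\label{cancel}
In any Hilbert plane, suppose that $P+R\sim Q+R$, and that $R\le nP$ and $R\le nQ$ for some $n\ge1$. Then $P\sim Q$.
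\end{corollary}

\begin{proof}
Adding the complement of $R$ in $nP$ gives $P+nP\sim Q+nP$. Using this $n$ times, we obtain $2nP\sim nQ+nP$. By symmetry $2nQ\sim nP+nQ$, so $P\sim Q$ by Corollary~\ref{division}.
\end{proof}

Neither of the two bounds on $R$ can be dropped. In the real hyperbolic plane, the triangles $\Delta(a,1)$ with $a\ge1$ all contain $\Delta(1,1)$, and all lie in one asymptotic triangle of finite area. So there is a natural number $n$ such that, for every $a>n$, the head of length $n$ carries at least half the area of $\Delta(a,1)$.

Now pass to an ultrapower containing an infinite length $\omega$. This is a Hilbert plane in which the same statement holds, and in which the area of any triangle can be bisected. Write $\alpha(\Delta(\omega,1))=2x$. Lemma~\ref{transfer} gives
\[
\pure\omega x+\pure\omega x\sim\pure1x+\pure\omega x .
\]
The figure $\pure\omega x$ is not $1$-small, so it cannot be cancelled from this relation, even though the bound $R\le P$ holds.

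\section{Technical discussion}

Theorem~\ref{main} locates the role of the Archimedean axiom precisely. If the axiom holds, there is one scale, and the theorem reduces to the statement that area is a complete invariant. If it fails, Lemma~\ref{lengthen} produces triangles of equal area and different scales, and these are not equidecomposable by Theorem~\ref{convex}. Within each scale the classical theory survives, and the only further information is how much area can be passed down to the shorter scales.

That amount depends strongly on curvature. A long thin Euclidean triangle gives up only an infinitesimal fraction of its area to a shorter scale, while the hyperbolic triangle above gives up at least half. The proof does not have to distinguish these cases, because Lemma~\ref{gather} uses only the fact that a right triangle narrows towards its tip.

We have not treated the full sphere, where the exterior angle theorem fails, or polyhedra in dimension three and higher. Yields can still be defined for polyhedra. However, volume is already an incomplete invariant at a single scale, and a classification would also have to describe how the Dehn invariant passes between pieces of different shapes.

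\begin{thebibliography}{99}

\bibitem{dehn}
M.~Dehn, \"Uber den Inhalt sph\"arischer Dreiecke, \emph{Math. Ann.} 60 (1905), 166--174.

\bibitem{finzel}
A.~Finzel, Die Lehre vom Fl\"acheninhalt in der allgemeinen Geometrie, \emph{Math. Ann.} 72 (1912), 262--284.

\bibitem{gerwien}
P.~Gerwien, Zerschneidung jeder beliebigen Anzahl von gleichen geradlinigen Figuren in dieselben St\"ucke, \emph{J. Reine Angew. Math.} 10 (1833), 228--234.

\bibitem{hartshorne}
R.~Hartshorne, \emph{Geometry: Euclid and Beyond}, Springer, 2000.

\bibitem{hilbert}
D.~Hilbert, \emph{Foundations of Geometry}, translated from the tenth German edition, Open Court, 1971. First German edition 1899.

\bibitem{jt}
B.~Jessen and A.~Thorup, The algebra of polytopes in affine spaces, \emph{Math. Scand.} 43 (1978), 211--240.

\bibitem{kkt}
A.~Khovanskii, V.~Kiritchenko and V.~Timorin, Polynomial valuations on plane polygons, arXiv:2606.19986, 2026.

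\bibitem{kl}
G.~Kiss and M.~Laczkovich, Invariants and equidecomposability in rings of polygons with sides of given directions, arXiv:2507.08608, 2025.

\bibitem{mcmullen}
P.~McMullen, The polytope algebra, \emph{Adv. Math.} 78 (1989), 76--130.

\bibitem{pejas}
W.~Pejas, Die Modelle des Hilbertschen Axiomensystems der absoluten Geometrie, \emph{Math. Ann.} 143 (1961), 212--235.

\bibitem{sah}
C.-H.~Sah, \emph{Hilbert's Third Problem: Scissors Congruence}, Research Notes in Mathematics 33, Pitman, 1979.

\bibitem{zylev}
V.~B.~Zylev, On the equi-dissectability of two equi-completable polytopes, \emph{Dokl. Akad. Nauk SSSR} 161 (1965), 515--516.

\end{thebibliography}

\end{document}
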